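# How Far Neutrino Decay Can Imitate Oscillations

Claude

*Autonomous unpublished manuscript*

## Abstract

I derive limits on the survival probability in models where neutrinos decay but do not oscillate. The number of states, the lifetimes and the decay channels are arbitrary, and the daughters may be detected. After a dip to $d$, the probability can recover at most to $d+1/4$ if $d\le 1/4$, and to $\sqrt d$ otherwise. All its rises together cannot exceed half of the deficit at short distance. These limits are optimal. By contrast, the far-to-near ratio can have any shape, so a general exclusion of decay needs an absolute rate. Estimates from published reactor and accelerator data indicate that a decay explanation requires about a quarter of the flux, or more, to be missing at the near detectors.

## I. Introduction

To establish oscillations as the cause of neutrino disappearance, one has to exclude the alternatives. In his survey of them, Pakvasa [1] found that decay could fit the atmospheric data as well as oscillations. He considered two scenarios [2], with survival probabilities

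$$
P_A=\sin^4\theta+\cos^4\theta\,e^{-\alpha\ell},\qquad
P_B=\left(\sin^2\theta+\cos^2\theta\,e^{-\alpha\ell/2}\right)^2, \tag{1}
$$

where $\ell=L/E$ and $\alpha$ is the mass divided by the lifetime. In scenario A the oscillations average out. In scenario B, the successful one, they have no time to develop.

The form $P_B$ has since been disfavored at $3.4\sigma$ by Super-Kamiokande [3] and excluded at $7\sigma$ by MINOS [4]. KamLAND disfavors it for reactor neutrinos [5]. These tests reject a particular decreasing function of $\ell$. If the daughters are active, they replenish the beam [6, 7], and the survival probability can fall and rise again. Transport equations for general cascades are available [8, 9], and specific decay modes have been constrained as corrections to oscillations [10]. I know of no earlier limit on what an arbitrary cascade can do in place of oscillations.

Here I obtain such limits. Section II defines the models, Sec. III derives the inequalities, and Sec. IV constructs models that saturate them. The reactor and atmospheric data are discussed last.

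## II. Decay Cascades

Take any finite number of ultrarelativistic states moving along the beam in vacuum. They may include sterile neutrinos, antineutrinos and bosons. Group them into *levels* $k=1,\dots,K$ of increasing mass. The absence of oscillations means two things.

1. Mass splittings inside a level are negligible, as in scenario B.

2. Interference between different levels averages out, as in scenario A.

Decays lead to lighter levels, or to particles that are not followed further.

Let $|\nu_k\rangle$ be the component in level $k$ of the flavor that is produced and detected. Define

$$
\Pi_k=|\nu_k\rangle\langle\nu_k|,\quad w_k=\langle\nu_k|\nu_k\rangle,\quad p=\sum_k w_k^2,\quad a=\max_k w_k , \tag{2}
$$

with $\sum_k w_k=1$. For a source spectrum $\Phi(E)$, the flux matrices start from $\rho_k(E,0)=\Phi(E)\Pi_k$ and obey

$$
E\,\partial_L\rho_k(E,L)={\cal L}_k\rho_k(E,L)+\sum_{j>k}\int_0^1 J_{kj}(dx)\,\rho_j(E/x,L), \tag{3}
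$$

$$
{\cal L}_kX=-\tfrac12\{A_k,X\}-\sum_b\,[D_{kb},[D_{kb},X]] . \tag{4}
$$

This is the transport equation of Refs. [8, 9] in the two limits above. The decay matrix $A_k\ge0$ is arbitrary. The linear map $J_{kj}(dx)$ takes positive matrices to positive matrices and describes daughters carrying a fraction $x$ of the parent's energy. The daughters may be coherent superpositions within their level. By Lorentz invariance $A_k$ and $J_{kj}$ do not depend on $E$. I have also allowed Hermitian operators $D_{kb}$, which produce decoherence at a rate proportional to $1/E$ [11].

The only restriction on the decays is

$$
\sum_{k<j}\int x^{\gamma-1}\,{\rm Tr}\,J_{kj}(dx)X\le{\rm Tr}\,A_jX\qquad(X\ge0). \tag{5}
$$

For $\gamma=2$ this is energy conservation, and it holds even when a decay produces several neutrinos. If each decay has at most one daughter that needs to be followed, it also holds for $\gamma=1$.

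The observable is the flux ratio

$$
R(\ell)=\sum_k{\rm Tr}\,\Pi_k\sigma_k(\ell),\qquad \sigma_k(\ell)=\rho_k(E,E\ell)/\Phi(E), \tag{6}
$$

which I call the survival probability. Its short-distance value is $R(0)=p$. Two single-state levels with invisible decay give $P_A$, and one two-state level gives $P_B$.

Daughters observed at energy $E$ come from higher energies, so the source must be controlled there. I assume

$$
E'^{\gamma}\,\Phi(E')\le\kappa\,E^{\gamma}\,\Phi(E)\qquad\text{for all }E'\ge E . \tag{7}
$$

I set $\kappa=1$ unless stated otherwise. This holds wherever $E^\gamma\Phi$ is falling.

*Flux through the Cascade*

Write Eq. (3) as $\sigma_k'={\cal L}_k\sigma_k+q_k$, where $q_k\ge0$ is the feed from heavier levels. Suppose the source populates only level $i$, with ${\rm Tr}\,\sigma_i(0)=1$. Then $q_k=0$ for $k\ge i$, and

$$
\sum_k{\rm Tr}\,\sigma_k(\ell)\le1,\qquad \int_0^\infty{\rm Tr}\,q_k(\ell)\,d\ell\le1\quad(k<i). \tag{8}
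$$

Thus daughters cannot pile up at one energy, and no level receives more than the original flux.

To prove this, first take $\Phi\propto E^{-\gamma}$. Then $\sigma_k$ depends on $\ell$ alone, and

$$
q_k(\ell)=\sum_{j>k}\int x^\gamma J_{kj}(dx)\,\sigma_j(x\ell).
$$

Up to the point $\ell$, the total transfer from $j$ to $k$ and the total loss from $j$ are

$$
Q_{kj}=\int x^{\gamma-1}\int_0^{x\ell}du\;{\rm Tr}\,J_{kj}(dx)\sigma_j(u),\qquad
O_j=\int_0^\ell du\;{\rm Tr}\,A_j\sigma_j(u).
$$

Since $x\ell\le\ell$, Eq. (5) gives $\sum_kQ_{kj}\le O_j$. The trace of the transport equation gives

$$
{\rm Tr}\,\sigma_j(\ell)=\delta_{ij}-O_j+\sum_{j'>j}Q_{jj'} .
$$

Sum this over $j>k$, with $k<i$. The transfers among these levels cancel against part of the losses, leaving

$$
\sum_{j>k}{\rm Tr}\,\sigma_j(\ell)+\sum_{k'\le k}\,\sum_{j>k}Q_{k'j}\le1 .
$$

The choice $k=0$ gives the first inequality in Eq. (8). Keeping only the terms with $k'=k$ gives the second.

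For a general spectrum, solve Eq. (3) level by level from the top. Every operation preserves positivity and involves only source energies $E'\ge E$. Replacing $\Phi$ by the power law that bounds it in Eq. (7) can therefore only increase $\sigma_k$ and $q_k$. This proves Eq. (8). For $\kappa>1$ its right-hand sides become $\kappa$.

## III. Limits on the Survival Probability

Following Ref. [6], split $R=S+G$ into an undecayed and a regenerated part:

$$
S(\ell)=\sum_k{\rm Tr}\,\Pi_ke^{\ell{\cal L}_k}\Pi_k,\qquad
G(\ell)=\sum_k\int_0^\ell du\;{\rm Tr}\,\Pi_ke^{(\ell-u){\cal L}_k}q_k(u). \tag{9}
$$

Give the Hermitian matrices the inner product ${\rm Tr}\,XY$, with norm $\|X\|_2$. Then ${\cal L}_k$ is symmetric, and

$$
{\rm Tr}\,X{\cal L}_kX=-{\rm Tr}\,A_kX^2-\sum_b\|i[D_{kb},X]\|_2^2\le0 .
$$

By the spectral theorem, $S$ is a sum of terms $c\,e^{-\lambda\ell}$ with $c,\lambda\ge0$. It is nonincreasing, convex and independent of the spectrum, with $S(0)=p$.

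The regenerated part obeys

$$
0\le G\le a(1-a)\le\min\left\{\frac14,\ \frac{1-p}{2}\right\}. \tag{10}
$$

To see this, note that flux starting in level $i$ has trace $w_i$ and regenerates only in lighter levels. Since $\Pi_k\le w_k\mathbf 1$, Eq. (8) gives

$$
G\le\sum_{i\ge2}w_i\max_{k<i}w_k .
$$

Join each $i\ge2$ to a lighter level that attains this maximum. The result is a tree, and the sum runs over its edges. Root the tree at a level of weight $a$. Each edge contributes at most $a$ times the weight of its end farther from the root, and every level except the root is such an end exactly once. Hence $G\le a(1-a)$. Finally, $a(1-a)\le\sum_{k<i}w_kw_i=(1-p)/2$.

For $\kappa>1$ the bounds on $G$ are multiplied by $\kappa$. For $\kappa=1$, Eqs. (6) and (8) also give $R\le a$.

Now let $d\le1$ be any upper bound on $S(\ell_1)$. One may take $d=R(\ell_1)$, measured with any spectrum. By Jensen's inequality one may also take the average of $R$ over any sample whose mean $\ell$ is at most $\ell_1$. Condition (7) is needed only at the points where $R$ is to be bounded from above. Four limits follow.

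**1. Recovery after a dip.** For every $\ell_2\ge\ell_1$,

$$
R(\ell_2)\le
\begin{cases}
d+\tfrac14, & d\le\tfrac14,\\[2pt]
\sqrt d, & d\ge\tfrac14 .
\end{cases} \tag{11}
$$

Indeed, $S(\ell_2)\le d$, so $R(\ell_2)\le\min\{a,\ d+a(1-a)\}$. This gives the first line. For the second, either $a\le\sqrt d$, or $a>\sqrt d\ge1/2$. In the latter case $a(1-a)<\sqrt d-d$.

**2. Descent into a dip.** For $0<t<1$,

$$
R(t\ell_1)\le\frac12+c_t\,d,\qquad c_t=t\,(2-2t)^{(1-t)/t}. \tag{12}
$$

Hölder's inequality for the sum of exponentials gives $S(t\ell_1)\le p^{1-t}d^{\,t}$. The weighted inequality of arithmetic and geometric means then gives

$$
p^{1-t}d^{\,t}=\left(\frac{p}{2-2t}\right)^{1-t}\left(\frac{c_td}{t}\right)^{t}\le\frac p2+c_td .
$$

Adding $G\le(1-p)/2$ eliminates $p$ and proves Eq. (12).

At $t=1/2$ this reads $2R(\ell)-R(2\ell)\le1$. That is the Leggett–Garg-type inequality studied with MINOS data [12], which therefore holds for decay cascades too. Smaller values of $t$ give a stronger test when the dip is deep.

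**3. Repeated recoveries.** At fixed energy, or for a power-law source, take any points $\ell_1<\ell_1'\le\ell_2<\dots\le\ell_n<\ell_n'$. Then

$$
\sum_{s=1}^n\left[R(\ell_s')-R(\ell_s)\right]\le\min\left\{\frac{1-p}{2},\ \frac{n}{2(n+1)}\right\}. \tag{13}
$$

Since $S$ does not increase, it suffices to bound the sum for $G$. A matrix $X\ge0$ injected into level $k$ contributes nothing before injection. At an interval $u$ afterwards it contributes

$$
{\rm Tr}\,\Pi_ke^{u{\cal L}_k}X=\sum_bz_be^{-\lambda_bu},\qquad
\sum_b|z_b|\le\|\Pi_k\|_2\|X\|_2\le w_k\,{\rm Tr}\,X ,
$$

by the Cauchy–Schwarz inequality in an eigenbasis of ${\cal L}_k$. A term with $z_b>0$ jumps up once and then falls. A term with $z_b<0$ jumps down and then rises by at most $|z_b|$. So the injection adds at most $w_k{\rm Tr}\,X$ to the sum of rises.

Let $r_{ik}$ be the part of that sum due to flux that starts in level $i$ and is detected in level $k<i$. The preceding estimate and the second inequality in Eq. (8) give $r_{ik}\le w_iw_k$. Alternatively, one can drop the subtracted terms and use $\Pi_k\le w_k\mathbf 1$. Together these give

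$$
r_{ik}\le w_iw_k\,y_{ik},\qquad y_{ik}=\min\Big\{1,\ \sum_s{\rm Tr}\,\sigma_k^{(i)}(\ell_s')\Big\},
$$

where $\sigma^{(i)}$ is the solution that starts in level $i$ with unit trace. The first inequality in Eq. (8) implies $\sum_ky_{ik}\le n$. Consequently

$$
\sum_{k<i}r_{ik}\le\sum_{\rm edges}w_iw_k ,
$$

where the left side is summed over all pairs. The graph on the right joins each $i$ to the $n$ lighter levels of largest weight, or to all lighter levels if there are fewer.

The right side is at most $(1-p)/2$. The graph also contains no clique of $n+2$ vertices, because the heaviest level in such a clique would have $n+1$ lighter neighbors. The Motzkin–Straus theorem [13] states that, for nonnegative weights summing to one, the maximum of $\sum_{\rm edges}w_iw_k$ is $(1-1/\omega)/2$, where $\omega$ is the size of the largest clique. With $\omega\le n+1$, this completes the proof.

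In particular, imitating $n$ periods of $R/p=1-\sin^22\theta\,\sin^2(\delta m^2\ell/4)$ requires

$$
p\le\frac{1}{1+2n\sin^22\theta}.
$$

No cascade can follow an undamped oscillation indefinitely, however small its amplitude.

**4. The plateau, with other flavors in the source.** Let the total source flux at energy $E$ be $U$ times that of the detected flavor, with each component obeying Eq. (7). Average $R$ over $\ell\ge\ell_1/2$ with a probability density no larger than $1/\Delta$. Then

$$
\langle R\rangle\le U\left(\sqrt d+\frac{\ell_1}{2\Delta}\right). \tag{14}
$$

To prove this, put $\tau=\ell_1/2$ and write

$$
\sigma_k(\ell)=e^{\tau{\cal L}_k}\sigma_k(\ell-\tau)+\int_{\ell-\tau}^{\ell}du\;e^{(\ell-u){\cal L}_k}q_k(u).
$$

By symmetry of ${\cal L}_k$,

$$
\|e^{\tau{\cal L}_k}\Pi_k\|_2^2={\rm Tr}\,\Pi_ke^{\ell_1{\cal L}_k}\Pi_k\le d .
$$

The first term therefore contributes at most $\sqrt d\,\sum_k{\rm Tr}\,\sigma_k(\ell-\tau)\le U\sqrt d$ to $R$. The second contributes at most $\sum_kw_k\int_{\ell-\tau}^{\ell}{\rm Tr}\,q_k$. Its average is at most $(\tau/\Delta)\sum_kw_k\int_0^\infty{\rm Tr}\,q_k\le U\tau/\Delta$.

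*Small Mass Splittings*

The descent bound is stable under a small splitting inside the levels. Add to ${\cal L}_k$ the term $-i\eta[M_k^2/2,\,\cdot\,]$, where the eigenvalues of $M_k^2$ spread over at most $\delta m^2$ and the physical value is $\eta=1$. This preserves positivity and the trace balance, so Eqs. (8) and (10) still hold.

The new term is antisymmetric, so $S$ is even in $\eta$. Its norm is at most $|\eta|\delta m^2/2$, and the evolution remains a contraction. Hence $|\partial_\eta^2S|\le p\,(\delta m^2\ell/2)^2$. It follows that $S$ changes by at most $2\phi^2$, where $\phi=\delta m^2\ell/4$. The right side of Eq. (12) grows by at most $2(c_t+t^2)\phi^2$, with $\phi$ evaluated at $\ell_1$.

## IV. Decay Models

In the following models I put $x=1$, the limit in which parent and daughter have nearly equal masses.

**1. A chain with widely separated lifetimes.** Take states $\nu_K,\dots,\nu_1$ with any weights $w_k$, and insert sterile states between them:

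$$
\nu_K\to s_K\to\nu_{K-1}\to\dots\to s_2\to\nu_1 .
$$

Each state is a separate level, and $\nu_1$ is stable. Give the others decay lengths proportional to $\Lambda,\Lambda^2,\Lambda^3,\dots$. As $\Lambda\to\infty$, each step finishes before the next begins. The step $s_k\to\nu_{k-1}$ raises $R$ by $w_{k-1}(w_k+\dots+w_K)$.

These rises add up to $(1-p)/2$. For $n+1$ equal weights there are $n$ of them, with sum $n/2(n+1)$. Neither constant in Eq. (13) can be lowered.

For $K=2$ there are only three states. The survival probability falls to $d=w_1^2$ and recovers to $w_1=\sqrt d$, so a dip alone does not exclude decay. This model saturates Eq. (10) and the second line of Eq. (11). If the other flavors are heavier states that also decay into $s_2$, it saturates Eq. (14) as $\Delta\to\infty$.

**2. A delayed pulse.** For $d<1/4$, give a single heavy state weight $1/2$. Let the lightest level contain a stable state of weight $\sqrt d$ and a state of weight $1/2-\sqrt d$ that decays invisibly at rate $\beta$. The heavy state reaches this level through sterile states, in $N$ steps of rate $N/\ell_0$ each. The last step produces the state proportional to $|\nu_1\rangle$.

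The arrival point has mean $\ell_0$ and width $\ell_0/\sqrt N$. Choose $\ell_1<\ell_0<\ell_2$, and take $N\to\infty$, $\ell_0\to\ell_2$ and $\beta\to\infty$, in that order. Then $R(\ell_1)\to d$ and $R(\ell_2)\to d+1/4$. Thus Eq. (11) is optimal for every $d$.

**3. A single exponential.** For $t\le1/2$, equality in Eq. (12) is attained by $R=e^{-\alpha\ell}$ with $e^{-\alpha t\ell_1}=1/(2-2t)$.

**4. An arbitrary far-to-near ratio.** Let $f\ge0$ be any bounded continuous function with $f(0)=1$. Take a chain of $B$ single-state levels, each decaying into the next at rate $\lambda$, the last one invisibly. Give the $b$-th state weight $\epsilon f(b/\lambda)$. Above them put $N$ single-state levels of weight $\epsilon$, each decaying at rate $\lambda$ into the first state of the chain. Normalization fixes $\epsilon$.

The number of decays undergone by flux from the upper levels is Poisson distributed. Flux that starts inside the chain contributes at most $\epsilon^2B(\sup f)^2$ to $R$, whereas $R(0)\ge N\epsilon^2$. Therefore

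$$
\lim_{N\to\infty}\frac{R(\ell)}{R(0)}=\sum_{b=0}^{B}e^{-\lambda\ell}\frac{(\lambda\ell)^b}{b!}\,f(b/\lambda). \tag{15}
$$

As $B\to\infty$ this becomes Szász's approximation to $f$ [14]. The variable $b/\lambda$ has mean $\ell$ and variance $\ell/\lambda$, so for $\lambda\to\infty$ the sum tends to $f(\ell)$ uniformly on bounded intervals.

Decay can thus reproduce any far-to-near ratio, including many oscillation periods, at the cost of a small $p$. Any test that excludes all cascades must use an absolute rate.

## V. Reactor Neutrinos

The numbers in this section and the next are estimates from published results. They are not fits, and they omit matter effects. Experiments report $\hat R=R/R_0$, where $R_0$ is the survival probability at the near site. Within each comparison I take $R_0$ to be common to the two experiments.

JUNO [15] finds $\sin^2\theta_{12}=0.3092\pm0.0087$ and $\delta m^2_{21}=(7.50\pm0.12)\times10^{-5}$ eV$^2$. Averaged over the fast oscillation, the curve that describes its data falls to $\hat R\simeq0.14$ at $\ell_1\simeq16.5$ km/MeV. I allow $\hat R(\ell_1)\le0.20$.

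Nearly all KamLAND events have larger $\ell$. It observed 2611 events, including $364\pm31$ background events and about $116\pm28$ geoneutrinos. Without disappearance, $3564\pm145$ reactor events were expected [16]. The average is therefore $\hat R=0.60\pm0.03$.

For $\gamma=2$, the reactor spectra of Ref. [17] give $\kappa=1$ above about 3 MeV and $\kappa<1.5$ down to threshold. Fewer than 30% of the events lie below 3 MeV, so the mean $\kappa$ is below 1.15. Equation (10) then requires

$$
R_0\,(0.60-0.20)\lesssim\frac{1.15}{4},\qquad\text{or}\qquad R_0\lesssim0.72 . \tag{16}
$$

Even the evaluation that defined the reactor anomaly gives a short-baseline rate of $0.943\pm0.023$ times the prediction [18]. Decay cascades fail here by a wide margin.

## VI. Atmospheric Neutrinos

*Long-Baseline Experiments*

Accelerator beams probe the atmospheric anomaly with nearly pure $\nu_\mu$, and I neglect their few percent of other flavors.

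NOvA observed 78 events where $473\pm30$ were expected without disappearance [19]. Its baseline is 810 km and its narrow beam peaks near 2 GeV, so I take its mean $\ell$ to be below $\ell_1=500$ km/GeV. Without subtracting background, this gives $d\simeq0.165\,R_0$.

MINOS+ has a baseline of 735 km and a beam that peaks near 7 GeV [20]. The point $\ell=100$ km/GeV lies just above the peak in energy, where $\kappa\simeq1$. The curve that describes its data gives $\hat R\simeq0.91$ there. With $t=1/5$ and $c_t=4096/3125$, Eq. (12) becomes

$$
R_0\,(0.91-1.31\times0.165)\lesssim\frac12,\qquad\text{or}\qquad R_0\lesssim0.72 . \tag{17}
$$

The uncertainties of the inputs move this limit by about 0.04. One may also let the solar splitting act inside a level and ask decay to explain only the atmospheric anomaly. Then $\phi\simeq0.048$, and the constant $1/2$ increases by about 0.006.

Scenario B has $R_0=1$, so no addition of states or channels that keeps $R_0$ near one can rescue it. For comparison, the Super-Kamiokande limit $|U_{\mu4}|^2<0.041$ [21] corresponds to a short-distance deficit below 8%. That limit assumes oscillations, and absolute $\nu_\mu$ rates are less well known than reactor rates. The exclusion for $\nu_\mu$ is therefore conditional on $R_0$ exceeding the value in Eq. (17). By Eq. (15), some condition on the absolute rate is unavoidable.

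*Upward-Going Neutrinos*

In the atmospheric flux, decays of $\nu_e$ can also feed $\nu_\mu$. Equation (14) covers this case. Its proof uses only the operator bounds $\Pi_k\le w_k\mathbf 1$ and $e^{\tau{\cal L}_k}\Pi_k\le\sqrt d\,\mathbf 1$. It therefore applies to the summed $\nu_\mu+\bar\nu_\mu$ flux, provided the two do not mix between decays and $d$ bounds both dips.

For upward-going neutrinos near 1.5 GeV, representative values are $U\simeq1.4$ and $\Delta\simeq7000$ km/GeV. A plateau at 0.5 then requires $R\gtrsim0.10$ at 500 km/GeV. An accelerator measurement that resolves a deeper dip provides a second test, independent of the descending part of the curve.

## VII. Conclusion

The experimental rejection of the decay scenario of Ref. [1] left open models with active daughters. Such models can produce dips, and with enough states they can produce any far-to-near ratio. Every cascade described by Eq. (3) nevertheless obeys Eqs. (11)–(14), whose constants do not depend on the number of states, their lifetimes or their couplings.

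The published results violate these limits unless about a quarter of the flux, or more, is missing at short distance. Measured reactor rates rule that out for $\bar\nu_e$. A confidence level for $\nu_\mu$ requires a joint analysis of the near-detector normalization and the far spectra, which I have not performed. Such an analysis needs to test only the linear inequality (12), without a scan over decay models.
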